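\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\M}{\mathcal M}
\newcommand{\LL}{\mathcal L}
\newcommand{\CC}{\mathcal C}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Standing waves for coupled Schr\"odinger equations with decaying potentials: a short proof via an obstacle problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the system $-\e^2\Delta u+a(x)u=\mu_1u^3+\beta uv^2$, $-\e^2\Delta v+b(x)v=\mu_2v^3+\beta u^2v$ in $\R^3$, where the nonnegative potentials may have zeros and may decay like $(|x|^2\log|x|)^{-1}$. For large $\beta$, Chen and Zou found positive solutions that concentrate, as $\e\to0$, at local minima of the ground state energy. We give a short proof of their theorem. The solution is obtained by maximizing an explicit functional below an obstacle, and one comparison argument shows that the obstacle is not touched. The proof also gives the range of exponents in the logarithmic decay estimate, up to a constant factor.
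\end{abstract}

\section{Introduction}

A mixture of two Bose--Einstein condensates is modelled (see \cite{EGBB}) by the equations
$$i\hbar\,\partial_t\Phi_j=-\frac{\hbar^2}{2}\Delta\Phi_j+\mathcal V_j(x)\Phi_j-\big(\mu_j|\Phi_j|^2+\beta|\Phi_{3-j}|^2\big)\Phi_j,\qquad j=1,2.$$
We take $\mu_1,\mu_2,\beta>0$, so that all interactions are attractive. Put $\e^2=\hbar^2/2$, $a=\mathcal V_1-E$ and $b=\mathcal V_2-E$. Standing waves $e^{-iEt/\hbar}(u,v)$ with positive decaying profiles then correspond to solutions of
\begin{equation}\label{sys}
\begin{cases}
-\e^2\Delta u+a(x)u=\mu_1u^3+\beta uv^2, & x\in\R^3,\\
-\e^2\Delta v+b(x)v=\mu_2v^3+\beta u^2v, & x\in\R^3,\\
u,v>0,\quad u(x),v(x)\to0\ \text{ as }|x|\to\infty.
\end{cases}
\end{equation}

For potentials with positive infimum, the limit $\e\to0$ was studied by Lin and Wei \cite{LW}, by Montefusco, Pellacci and Squassina \cite{MPS}, and by Ikoma and Tanaka \cite{IT}. Chen and Zou \cite{CZ} allowed zeros and decay at infinity. Their first three hypotheses are the following.
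\begin{itemize}
\item[$(V_1)$] The functions $a,b$ are continuous and nonnegative on $\R^3$.
\item[$(V_2)$] $\displaystyle\liminf_{|x|\to\infty}\ \min\{a(x),b(x)\}\,|x|^2\log|x|>0$.
\item[$(V_3)$] Both $a$ and $b$ are positive on the closure of a bounded domain $\Lambda$.
\end{itemize}

Freezing the potentials at $P\in\overline\Lambda$ and rescaling gives the limit problem
\begin{equation}\label{lim}
\begin{cases}
-\Delta u+a(P)u=\mu_1u^3+\beta uv^2, & x\in\R^3,\\
-\Delta v+b(P)v=\mu_2v^3+\beta u^2v, & x\in\R^3,\\
u,v>0,\quad u(x),v(x)\to0\ \text{ as }|x|\to\infty.
\end{cases}
\end{equation}
For $z=(u,v)\in H:=H^1(\R^3)\times H^1(\R^3)$, set
\begin{gather*}
F(z):=\tfrac14(\mu_1u^4+2\beta u^2v^2+\mu_2v^4),\qquad
\|z\|_P^2:=\int\big(|\nabla z|^2+a(P)u^2+b(P)v^2\big),\\
L_P(z):=\tfrac12\|z\|_P^2-\int F(z),\qquad
m(P):=\inf\Big\{L_P(z):z\ne0,\ \|z\|_P^2=4\int F(z)\Big\}.
\end{gather*}
A solution $z\in H$ of \eqref{lim} with $L_P(z)=m(P)$ is called a \emph{positive least energy vector solution}. The last hypothesis is that $m$ has a well.
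\begin{itemize}
\item[$(V_4)$] For some smooth domain $O\subset\Lambda$, $\ m_0:=\inf_Om<\inf_{\partial O}m$.
\end{itemize}
Finally, let
$$\M:=\{P\in O:m(P)=m_0\},\qquad
\beta_0:=\max\{\mu_1,\mu_2\}\cdot\max_{x\in\overline\Lambda}\max\Big\{\frac{a(x)}{b(x)},\frac{b(x)}{a(x)}\Big\}.$$
Our purpose is to give a simple proof of the main result of \cite{CZ}.

\begin{theorem}[Chen and Zou]\label{main}
Suppose that $(V_1)$--$(V_4)$ hold and $\beta>\beta_0$. There are $\e_0,c_0,c>0$ such that \eqref{sys} has a solution $(\tilde u_\e,\tilde v_\e)$ for every $\e\in(0,\e_0)$, with the following properties. The sum $\tilde u_\e+\tilde v_\e$ attains its maximum, and for any choice of maximum points $\tilde x_\e$:
\begin{itemize}
\item[(i)] $\dist(\tilde x_\e,\M)\to0$ as $\e\to0$.
\item[(ii)] Every sequence $\e_n\to0$ has a subsequence along which $\tilde x_\e\to P_0\in\M$ and $(\tilde u_\e,\tilde v_\e)(\tilde x_\e+\e\,\cdot)$ converges to a positive least energy vector solution of \eqref{lim} with $P=P_0$. The convergence holds uniformly, in $C^1_{loc}$ and in $D^{1,2}$.
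\item[(iii)] For every $\alpha>0$ there is $C_\alpha$, independent of $\e$, such that
$$(\tilde u_\e+\tilde v_\e)(x)\le C_\alpha\exp\Big(-\frac c\e\,\frac{r}{1+r}\Big)\frac1{(1+r)\log^\alpha(2+r)},\qquad r=|x-\tilde x_\e|,$$
for all $x\in\R^3$ and all $\e\in(0,\e_0)$ with $\alpha\e^2\le c_0$.
\end{itemize}
\end{theorem}

\begin{remark}\label{rem}
In (iii), how small $\e$ must be depends on $\alpha$. This is not written in the statement in \cite{CZ}, but it is what is proved there: in \cite[Lemma 3.12]{CZ}, $\alpha$ is fixed before $\e$ is taken small. The dependence cannot be removed, and $\alpha\e^2\le c_0$ is optimal up to the value of $c_0$.

Indeed, let $a=b$ be positive and continuous, have a strict local minimum, and equal $(|x|^2\log|x|)^{-1}$ for $|x|\ge2$. By scaling, $m$ is a constant multiple of $\sqrt a$, so $(V_1)$--$(V_4)$ hold. For $\gamma=\e^{-2}$ and $h=|x|^{-1}(\log|x|)^{-\gamma}$ we have
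$$\e^2\Delta h=\e^2\Big(\frac{\gamma}{|x|^2\log|x|}+\frac{\gamma(\gamma+1)}{|x|^2\log^2|x|}\Big)h\ge ah\qquad\text{for }|x|\ge2.$$
Any solution of \eqref{sys} satisfies $\e^2\Delta u\le au$. By the maximum principle, $u$ is bounded below on $\{|x|\ge2\}$ by a positive multiple of $h$. Hence no solution obeys the bound in (iii) when $\alpha\e^2>1$.
\end{remark}

The proof in \cite{CZ} uses the penalization method of del Pino and Felmer \cite{DF}, together with the work of Moroz and Van Schaftingen \cite{MVS} and of Bae and Byeon \cite{BB} on the scalar equation. It starts from Sirakov's existence theorem \cite{S} for \eqref{lim} and from the symmetry and compactness of the ground states. It then truncates the nonlinearity, verifies the Palais--Smale condition with Hardy's inequality, and analyses the possible peaks of a mountain pass solution. Separate comparison arguments are made near $O$, on an intermediate region, near the zeros of the potentials, and near infinity. We know of no other proof of Theorem \ref{main}. Among later papers, An and Wang \cite{AW} treat small $\beta$, again by penalization, and for the cubic system in $\R^3$ they require $a,b\ge c|x|^{-2}$ at infinity. Chen, Jiang, Squassina and Zhang \cite{CJSZ} study concentration at zeros of potentials that do not decay.

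Here the nonlinearity is left unchanged. We maximize a functional by the direct method, over pairs that lie below an explicit, exponentially small obstacle outside the well. The obstacle provides compactness and makes the exterior contribution to $\int F$ negligible. Concentration at a single point of $\M$ then reduces to the inequality $t^2+(1-t)^2<1$ for $0<t<1$. Since downward variations are always admissible, the maximizer is a subsolution. One comparison with an explicit function shows that it stays below half of the obstacle outside the well. So it solves the system, and the same bound gives (iii). No minimax theorem, Hardy inequality or prior result on \eqref{lim} is needed. Apart from elementary functional analysis, we use only the Sobolev and Rellich theorems, interior elliptic estimates and the strong maximum principle, as in \cite{GT}.

Several ideas are borrowed. Solving a modified problem and then showing that the modification is inactive is the strategy of \cite{DF}. The closest precedent for our variational problem is due to Byeon and Wang \cite{BW}, who localize a minimization by an integral constraint outside the well and remove the multiplier by homogeneity. Convex constraints that do not affect the equation appear in the variational method of sub- and supersolutions \cite[Section I.2]{St} and in Moameni's principle \cite{Mo}. Building a normalization into the functional is familiar from eigenvalue problems \cite{Au}. Lemma \ref{compact} is a version of the splitting argument of Brezis and Lieb \cite{BL} and Lions \cite{L}, and the exclusion of semi-trivial ground states by a test pair is standard, see \cite{MMP,S}. A global barrier made of an exponential core and a slowly decaying tail is used in \cite{MVS}. Our tail is a modification of the function $|x|^{-1}(\log|x|)^{-\alpha}$ from \cite{BB,CZ}.

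Section 2 contains two elementary facts about \eqref{lim}, and Section 3 proves the theorem. Integrals without a domain are over $\R^3$, and $D^{1,2}$ is the space of $L^6$ functions with gradient in $L^2$, normed by $\|\nabla\cdot\|_{L^2}$. Inequalities and positive parts $z^+$ of pairs are understood componentwise. We write
$$f(z):=\nabla F(z)=(\mu_1u^3+\beta uv^2,\ \mu_2v^3+\beta u^2v).$$
The letter $C$ stands for positive constants independent of $\e$. As the potentials are only continuous, solutions are understood in $W^{2,p}_{loc}$ for all $p<\infty$.

\section{The constant coefficient problem}

For $P\in\overline\Lambda$, define
$$K(P):=\sup_{z\in H\setminus\{0\}}\frac{\int F(z)}{\|z\|_P^4}\in(0,\infty).$$

\begin{lemma}\label{limit}
\begin{itemize}
\item[(i)] $K=1/(16m)$, and $K$ is continuous on $\overline\Lambda$. Its maximum over $\overline O$ is $K_0:=1/(16m_0)$ and is attained exactly on $\M$. In particular, $\M$ is a nonempty compact subset of $O$.
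\item[(ii)] If $Z\in H$ satisfies $Z\ge0$, $\|Z\|_P=1$ and $\int F(Z)=K(P)$, then $2\sqrt{m(P)}\,Z$ is a positive least energy vector solution of \eqref{lim}.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Exactly one positive multiple of a given $z\ne0$ satisfies the constraint in the definition of $m(P)$, and there $L_P$ equals $\|z\|_P^4/(16\int F(z))$. Thus $K=1/(16m)$. As $P'\to P$, we have $\|z\|_{P'}/\|z\|_P\to1$ uniformly in $z\neq0$, so $K$ is continuous. The rest follows from $(V_4)$.

(ii) Write $Z=(U,V)$ and suppose that $V=0$. Let $\kappa:=\max\{1,b(P)/a(P)\}$. Then
$$\frac{\int F(U,tU)}{\|(U,tU)\|_P^4}\ge\frac{1+2\beta t^2/\mu_1}{(1+\kappa t^2)^2}\,K(P)>K(P)$$
for small $t>0$, because $\beta>\beta_0\ge\kappa\mu_1$. This is impossible, so $V\ne0$. In the same way $U\ne0$.

The Euler--Lagrange equation of the quotient is
$$-\Delta Z+(a(P)U,b(P)V)=4m(P)f(Z).$$
Its right side is nonnegative and belongs to $L^2$. Hence $U,V\in H^2(\R^3)$ are continuous and vanish at infinity, and they are positive by the strong maximum principle. By homogeneity, $2\sqrt{m(P)}\,Z$ solves \eqref{lim} and has energy $m(P)$.
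\end{proof}

\section{Proof of Theorem \ref{main}}

Let $q:=\min\{a,b\}$. Fix $\nu,\delta>0$ such that
\begin{equation}\label{const}
q\ge16\nu^2\ \text{ in a neighbourhood of }\overline O,\qquad \delta<\dist(\M,\R^3\setminus O).
\end{equation}
From now on $\e>0$ is small. We work in stretched variables: put $O_\e:=\{x:\e x\in O\}$ and $a_\e(x):=a(\e x)$, and define $b_\e,q_\e$ likewise. Let $H_\e$ be the Hilbert space of pairs $z=(u,v)\in D^{1,2}\times D^{1,2}$ with
$$\|z\|_\e^2:=\int\big(|\nabla z|^2+a_\e u^2+b_\e v^2\big)<\infty,$$
and set
$$K_\e:=\sup_{z\in H_\e\setminus\{0\}}\frac{\int_{O_\e}F(z)}{\|z\|_\e^4}.$$

We first bound $K_\e$ from both sides. Take $P\in\M$ and a compactly supported $\phi\in H$ with $\phi\ge0$ and $\|\phi\|_P=1$. Then $\phi_\e:=\phi(\cdot-P/\e)$ satisfies
\begin{equation}\label{test}
\operatorname{supp}\phi_\e\subset O_\e\ \text{ for small }\e,\qquad \|\phi_\e\|_\e\to1,\qquad\int F(\phi_\e)=\int F(\phi).
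\end{equation}
Since $\int F(\phi)$ can be arbitrarily close to $K_0$, we get $\liminf_{\e\to0}K_\e\ge K_0$.

Next, let $Q_j$ be the finitely many unit lattice cubes that meet $O_\e$. By \eqref{const}, $\sum_j\|z\|^2_{H^1(Q_j)}\le C\|z\|_\e^2$. The Sobolev inequality in each cube therefore gives
\begin{equation}\label{cubes}
\int_{O_\e}F(z)\le C\|z\|_\e^2\,\max_j\|z\|^2_{L^4(Q_j)}\le C\|z\|_\e^4,
\end{equation}
so $K_\e\le C$. By a \emph{centre} of $z$ we mean the midpoint of a cube at which the maximum in \eqref{cubes} is attained.

\begin{lemma}\label{compact}
We have $K_\e\to K_0$ as $\e\to0$. Moreover, let $\e_n\to0$, and let $z_n\in H_{\e_n}$ have centres $y_n$ and satisfy
\begin{equation}\label{almost}
\|z_n\|_{\e_n}\to1,\qquad \int_{O_{\e_n}}F(z_n)-K_{\e_n}\to0.
\end{equation}
Then, along a subsequence, $\e_ny_n\to P\in\M$ and $z_n(\cdot+y_n)\to Z$ in $D^{1,2}$, where $Z\in H$, $\|Z\|_P=1$ and $\int F(Z)=K(P)$.
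\end{lemma}

\begin{proof}
Consider a sequence satisfying \eqref{almost}. After extraction, $K_{\e_n}\to K_*\ge K_0$ and $\e_ny_n\to P\in\overline O$. Move the origin to $y_n$, and write $z_n=(u_n,v_n)$, $O_n$, $a_n$, $b_n$ and $\|\cdot\|_n$ for the translated objects. Then $a_n\to a(P)$ and $b_n\to b(P)$ locally uniformly. We may assume that $z_n\to Z=(U,V)$ weakly in $D^{1,2}$ and strongly in $L^4_{loc}$. By \eqref{cubes}, $Z\ne0$. Also
\begin{equation}\label{weak}
\big(\nabla z_n,\sqrt{a_n}\,u_n,\sqrt{b_n}\,v_n\big)\rightharpoonup\big(\nabla Z,\sqrt{a(P)}\,U,\sqrt{b(P)}\,V\big)\quad\text{in }L^2,
\end{equation}
so $Z\in H$ and $t:=\|Z\|_P^2\in(0,1]$.

As the potentials may be unbounded, we cut $Z$ off. Let $\chi\in C_0^\infty(\R^3)$ equal $1$ on $B(0,1+\diam O)$, and put $Z_n:=\chi(\e_n\cdot)Z$. Then $Z_n=Z$ on $O_n$, and $a_n,b_n\le C$ on the support of $Z_n$. By dominated convergence, \eqref{weak} holds with strong convergence when $z_n$ is replaced by $Z_n$. Expanding the square, we find
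\begin{equation}\label{split}
\|z_n-Z_n\|_n^2\to1-t.
\end{equation}
Let $r_n:=\mathbf 1_{O_n}|z_n-Z|$. Since $F$ is a quartic form,
$$F(z_n)\le F(Z)+F(z_n-Z_n)+C\big(|Z|^3r_n+|Z|r_n^3\big)\quad\text{in }O_n.$$
The functions $r_n$ are bounded in $L^4$ and tend to $0$ in $L^4_{loc}$. H\"older's inequality, applied inside and outside a large ball, shows that the integral of the last term tends to $0$. We integrate over $O_n$ and use \eqref{split}, the definition of $K_{\e_n}$, and $K(P)\le K_0\le K_*$. This gives
$$K_*\le\int F(Z)+K_*(1-t)^2\le K(P)t^2+K_*(1-t)^2\le K_*\big(t^2+(1-t)^2\big).$$
Hence $t=1$ and $\int F(Z)=K(P)=K_0=K_*$. Thus $P\in\M$, and \eqref{split} shows that $z_n\to Z$ in $D^{1,2}$.

For every sequence $\e_n\to0$ there exist $z_n$ satisfying \eqref{almost}, by the definition of $K_\e$. So the equality $K_*=K_0$ also proves that $K_\e\to K_0$.
\end{proof}

We now construct the obstacle. This is the only step that uses $(V_2)$. Fix $R$ so large that $O\subset B(0,R)$ and $q(x)|x|^2\log|x|$ has a positive lower bound on $\{|x|\ge R\}$. Write
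$$\xi:=\e x/R,\qquad s:=(1+|\xi|^2)^{1/2}.$$
Then there is $c_0>0$, independent of $\e$, such that
\begin{equation}\label{decay}
q_\e(x)\ge\frac{8c_0}{R^2s^2\log s}\qquad\text{for }|\xi|\ge1.
\end{equation}
Let $k:=c_0/\e^2$, so that $k\ge1$ for small $\e$, and define
$$\ell:=1+\frac{\log s}{k},\qquad \Gamma_\e(x):=\frac1{s\,\ell^{k}},\qquad \LL_\e:=-\Delta+\tfrac12q_\e.$$

\begin{lemma}\label{gamma}
We have $0<\Gamma_\e\le1/s$ in $\R^3$, $\ \Gamma_\e\ge\frac12$ in $O_\e$, and
$$\LL_\e\Gamma_\e\ge(\e/R)^2\,\Gamma_\e^3\quad\text{in }\R^3.$$
\end{lemma}

\begin{proof}
The first two claims hold because $1\le\ell^k\le s$ everywhere and $s^2\le2$ in $O_\e$. For a function $g$ of $s$ one has $\Delta_\xi g=|\xi|^2s^{-3}(sg)''+3s^{-3}g'$. Since $\ell'=1/(ks)$ and $k,\ell\ge1$, it follows that
$$\frac{\Delta_\xi\Gamma_\e}{\Gamma_\e}=\frac{|\xi|^2}{s^4}\Big(\frac1\ell+\frac{1+1/k}{\ell^2}\Big)-\frac3{s^4}\Big(1+\frac1\ell\Big)\le\frac{3|\xi|^2-6}{s^4\ell}.$$
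If $|\xi|\le1$, the right side is at most $-1/(s^2\ell)$, and $q_\e\ge0$. If $|\xi|\ge1$, it is at most $3/(s^2\ell)$, while \eqref{decay} and $\log s\le k\ell$ give $\frac12q_\e\ge4(\e/R)^2/(s^2\ell)$. As $\Delta=(\e/R)^2\Delta_\xi$, in both cases
\[\frac{\LL_\e\Gamma_\e}{\Gamma_\e}\ge\frac{(\e/R)^2}{s^2\ell}\ge(\e/R)^2\,\Gamma_\e^2.\qedhere\]
\end{proof}

Put $\sigma:=e^{-\nu\delta/\e}$ and $\psi_\e:=\sigma\Gamma_\e$. We shall maximize
$$J_\e(z):=e^{2-2\|z\|_\e^2}\int F(z^+)$$
over the closed convex set
$$\CC_\e:=\{(u,v)\in H_\e:\ u\le\psi_\e\text{ and }v\le\psi_\e\text{ a.e.\ in }\R^3\setminus O_\e\}.$$
The exponential factor takes the place of the normalization $\|z\|_\e=1$.

\begin{lemma}\label{max}
The functional $J_\e$ attains its maximum over $\CC_\e$ at some $z_\e=(u_\e,v_\e)\ge0$. As $\e\to0$,
\begin{equation}\label{levels}
\|z_\e\|_\e\to1,\qquad\int_{O_\e}F(z_\e)\to K_0,\qquad\lambda_\e:=\Big(4\int F(z_\e)\Big)^{-1}\to4m_0.
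\end{equation}
Moreover, in the sense of distributions,
\begin{equation}\label{sub}
-\Delta z_\e+(a_\e u_\e,b_\e v_\e)\le\lambda_\e f(z_\e)\quad\text{in }\R^3.
\end{equation}
\end{lemma}

\begin{proof}
For $z\in\CC_\e$ we have $F(z^+)\le C\psi_\e^4$ outside $O_\e$, and $\int\psi_\e^4\le C\sigma^4\e^{-3}\to0$. Hence, uniformly on $\CC_\e$,
\begin{equation}\label{outside}
\int F(z^+)=\int_{O_\e}F(z^+)+o(1)\le K_\e\|z\|_\e^4+o(1).
\end{equation}
Fix $\e$. The supremum of $J_\e$ is positive by \eqref{test}. By \eqref{outside} it is finite and maximizing sequences are bounded. The integral $\int F(z^+)$ is continuous along weakly convergent sequences in $\CC_\e$, by Rellich's theorem in $O_\e$ and dominated convergence outside $O_\e$. The norm is weakly lower semicontinuous, so a maximizer $z_\e$ exists. Its positive part is also a maximizer, so we may take $z_\e\ge0$.

The pairs $\phi_\e$ in \eqref{test} belong to $\CC_\e$. With $\tau:=\|z_\e\|_\e^2$ we therefore have
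$$K_0-o(1)\le J_\e(z_\e)\le K_\e\big(\tau e^{1-\tau}\big)^2+o(1).$$
Now $K_\e\to K_0$, and $\tau e^{1-\tau}$ increases strictly to the value $1$ on $[0,1]$ and decreases strictly afterwards. Hence $\tau\to1$ and $J_\e(z_\e)\to K_0$. Together with \eqref{outside}, this proves \eqref{levels}.

For a pair $\varphi$ of functions in $C_0^\infty(\R^3)$,
\begin{equation}\label{deriv}
\frac{d}{dt}\Big|_{t=0}J_\e(z_\e-t\varphi)=4J_\e(z_\e)\Big(\langle z_\e,\varphi\rangle_\e-\lambda_\e\int f(z_\e)\cdot\varphi\Big),
\end{equation}
where $\langle\cdot,\cdot\rangle_\e$ is the scalar product of $H_\e$. If $\varphi\ge0$, then $z_\e-t\varphi\in\CC_\e$ for all $t\ge0$, so this derivative is nonpositive. That is \eqref{sub}.
\end{proof}

Let $y_\e$ be a centre of $z_\e$, and let $\om_\e:=u_\e+v_\e$. By \eqref{levels}, Lemma \ref{compact} applies to $z_\e$ along every sequence $\e_n\to0$. Since convergence in $D^{1,2}$ implies convergence in $L^6$, we obtain
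\begin{equation}\label{tight}
\lim_{\e\to0}\dist(\e y_\e,\M)=0,\qquad
\lim_{\rho\to\infty}\limsup_{\e\to0}\|\om_\e\|_{L^6(\R^3\setminus B(y_\e,\rho))}=0.
\end{equation}
In particular, $B(y_\e,\delta/\e)\subset O_\e$ for small $\e$. The function
$$E_\e(x):=\Big[\big(e^{-\nu|x-y_\e|}-\sigma\big)^+\Big]^2$$
vanishes outside this ball, and hence outside $O_\e$.

\begin{lemma}\label{barrier}
There is $A>0$ such that, for all small $\e$,
\begin{equation}\label{bound}
\om_\e\le AE_\e+\tfrac12\psi_\e\quad\text{a.e.\ in }\R^3.
\end{equation}
\end{lemma}

\begin{proof}
Adding the two components of \eqref{sub} gives
\begin{equation}\label{scalar}
-\Delta\om_\e+q_\e\om_\e\le C_1\om_\e^3\quad\text{in }\R^3,
\end{equation}
with $C_1$ independent of $\e$. Drop the term $q_\e\om_\e\ge0$ and apply the mean value inequality (Green's formula, after mollification). For a.e.\ $x$,
$$\om_\e(x)\le C\int_{B(x,1)}\Big(\om_\e(y)+\frac{\om_\e(y)^3}{|x-y|}\Big)dy\le C\|\om_\e\|_{L^6(B(x,1))}.$$
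The second step uses H\"older's inequality, $|\cdot|^{-1}\in L^2_{loc}(\R^3)$ and $\|\om_\e\|_{L^6}\le C$. Thus, up to a null set, $\om_\e\le C$ and $\om_\e(x)\to0$ as $|x|\to\infty$. By \eqref{tight}, we can also fix $\rho>0$ such that, for all small $\e$,
$$C_1\om_\e^2\le8\nu^2\quad\text{in }\Omega_\e:=\{x:|x-y_\e|>\rho\}.$$
So the right side of \eqref{scalar} is at most $\frac12q_\e\om_\e$ in $\Omega_\e\cap O_\e$. Outside $O_\e$ it is at most $C_1(2\psi_\e)^3$, because $z_\e\in\CC_\e$. Therefore
\begin{equation}\label{Lw}
\LL_\e\om_\e\le8C_1\sigma^3\Gamma_\e^3\quad\text{in }\Omega_\e.
\end{equation}

Away from $y_\e$, the function $E_\e$ is locally $C^{1,1}$, and it is nonincreasing in $r=|x-y_\e|$. For $0<r<\delta/\e$,
$$\Delta E_\e\le\partial_r^2E_\e\le4\nu^2e^{-2\nu r}=4\nu^2\big(\sqrt{E_\e}+\sigma\big)^2\le8\nu^2(E_\e+\sigma^2).$$
In this region $\frac12q_\e\ge8\nu^2$ and $8\Gamma_\e^3\ge1$, and for larger $r$ we have $E_\e=0$. Hence $\LL_\e E_\e\ge-64\nu^2\sigma^2\Gamma_\e^3$ in $\Omega_\e$.

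Since $\om_\e\le C$, we can fix $A$ such that $AE_\e\ge\om_\e$ in $B(y_\e,\rho+1)$ for all small $\e$. Let $W:=AE_\e+\frac12\psi_\e$. By Lemma \ref{gamma}, \eqref{Lw} and $\sigma=o(\e^2)$, for small $\e$ we have
$$\LL_\e W\ge\Big(\frac{\e^2}{2R^2}-64A\nu^2\sigma\Big)\sigma\Gamma_\e^3\ge8C_1\sigma^3\Gamma_\e^3\ge\LL_\e\om_\e\quad\text{in }\Omega_\e.$$
For $\eta>0$, the function $\zeta:=(\om_\e-W-\eta)^+$ belongs to $H^1$ and has compact support in $\Omega_\e$. Testing $\LL_\e(\om_\e-W)\le0$ with $\zeta$ and using $q_\e\ge0$, we get $\int|\nabla\zeta|^2\le0$. So $\zeta=0$, and letting $\eta\to0$ gives \eqref{bound}.
\end{proof}

\begin{proof}[\bf Completion of the proof of Theorem \ref{main}]
By \eqref{bound}, $u_\e,v_\e\le\frac12\psi_\e$ outside $O_\e$. As $\psi_\e$ is positive and continuous, $z_\e-t\varphi\in\CC_\e$ for every pair $\varphi$ of test functions and all sufficiently small $|t|$. The derivative \eqref{deriv} therefore vanishes, and \eqref{sub} is an equality. Since $z_\e$ is bounded, it lies in $W^{2,p}_{loc}$ for all $p<\infty$. It tends to $0$ at infinity by \eqref{bound}.

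By Lemmas \ref{compact} and \ref{limit}(ii), every sequence $\e_n\to0$ has a subsequence along which
\begin{equation}\label{profile}
\e y_\e\to P_0\in\M,\qquad\sqrt{\lambda_\e}\,z_\e(\cdot+y_\e)\to2\sqrt{m_0}\,Z\quad\text{in }D^{1,2},
\end{equation}
where the limit is a positive least energy vector solution of \eqref{lim} with $P=P_0$. In particular, neither component of $z_\e$ vanishes identically when $\e$ is small. Both are then positive by the strong maximum principle. Hence
$$(\tilde u_\e,\tilde v_\e)(x):=\sqrt{\lambda_\e}\,z_\e(x/\e)$$
solves \eqref{sys}, and $\tilde u_\e+\tilde v_\e$ attains its maximum.

Let $\tilde x_\e=\e x_\e$ be any maximum point. By \eqref{levels} and \eqref{const},
$$\tfrac12K_0\le\int_{O_\e}F(z_\e)\le C\,\om_\e(x_\e)^2\int_{O_\e}|z_\e|^2\le C\,\om_\e(x_\e)^2.$$
On the other hand, $\om_\e(x_\e)\le Ae^{-2\nu|x_\e-y_\e|}+\sigma$ by \eqref{bound}. Thus $|x_\e-y_\e|\le C$ for small $\e$, and (i) follows from \eqref{tight}. We now fix $\e_0$ so that everything above holds, and $\tilde x_\e\in O$, for all $\e<\e_0$.

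For (ii), pass in \eqref{profile} to a further subsequence along which $x_\e-y_\e$ converges. Then $\sqrt{\lambda_\e}\,z_\e(\cdot+x_\e)$ converges in $D^{1,2}$ to a translate of $2\sqrt{m_0}\,Z$. These functions and their Laplacians are bounded on every ball, uniformly in $\e$. By interior estimates they converge in $C^1_{loc}$, and by \eqref{bound} they converge uniformly on $\R^3$.

For (iii), return to the original variables, so that $r=|x-\tilde x_\e|$ and $s=(1+|x|^2/R^2)^{1/2}$. Let $0<\alpha\le k=c_0/\e^2$ and put $g_\alpha(r):=(1+r)^{-1}\log^{-\alpha}(2+r)$. The function $E_\e(x/\e)$ is at most $Ce^{-2\nu r/\e}$ and vanishes for $r>\diam O$. Hence
$$E_\e(x/\e)\le C_\alpha e^{-2\nu r/\e}g_\alpha(r).$$
Next, $(1+t/k)^k$ is nondecreasing in $k$ for $t\ge0$, and $1+r\le Cs$. Hence
$$\psi_\e(x/\e)\le\frac\sigma s\Big(1+\frac{\log s}\alpha\Big)^{-\alpha}\le C_\alpha e^{-\nu\delta/\e}g_\alpha(r).$$
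Inserting these two estimates into \eqref{bound} gives (iii) with $c=\nu\min\{2,\delta\}$.
\end{proof}

\end{document}
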